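# Infinite ergodicity of generalized geometric Brownian motion with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study geometric Brownian motion with algebraic drift and diffusion terms, of exponents $n$ and $m$, driven by fractional Gaussian noise of any Hurst index $h\in(0,1)$. For a repulsive drift with $n<m\le1$, we prove that $s^{1-h}$ times the probability density at time $s$ has a nonzero limit exactly when $n-m+(1-m)(1/h-1)<0$. The limit is a non-normalizable invariant density. We determine its tail and its normalization. Time integrals of observables become proportional to the running maximum of the noise, whose law is not of Mittag-Leffler type unless $h=1/2$. For white noise, the theorem proves the Stratonovich formulas obtained heuristically by Giordano and Blossey and corrects one prefactor.

## 1. Introduction

Geometric Brownian motion (GBM) is the basic model of multiplicative noise. It gives the log-normal prices of mathematical finance. It also gives the log-normal statistics of the turbulent cascade, with the logarithm of the length scale in the role of time. Giordano and Blossey [1], continuing [2], used the second application to motivate the equation
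$$
\frac{du}{ds}=-H_0u^n+G_0u^m\xi(s).\tag{1}
$$
For white noise, $H_0<0$ and $\Delta=n-2m+1<0$, they considered stationary Fokker–Planck solutions that cannot be normalized. They argued heuristically that such a solution still describes the probability density function (PDF) $P(u,s)$, once the PDF is multiplied by a power of $s$. This is the concept of *infinite ergodicity* [3,4].

With white noise and any discretization parameter $\alpha$, equation (1) is a one-dimensional diffusion. Rigorous PDF asymptotics then come from spectral theory (see [5] and its references), and time averages come from the Darling–Kac theorem [6]. The square-root case was recently analysed in [7]. These methods depend on the Markov property.

For fractional noise there is no closed Fokker–Planck equation to suggest an invariant density, and returns are not renewals. Hairer's ergodic theory [8] concerns confining drifts and finite invariant measures. The infinite ergodic theory of [9] concerns Gaussian processes, whereas the solution of (1) is not Gaussian. Simulations indicate anomalous densities near reflecting walls [10] and a confinement threshold in shallow potentials [11].

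More is known about the noise itself. Molchan [12] found the persistence exponent $1-h$ of fractional Brownian motion. Sharp persistence asymptotics were proved by Mönch [13] for $h<1/2$, and by Hashorva and Novikov [14] for all $h$.

In this paper we prove an infinite ergodic theorem for (1) for every $h$. It covers both ensemble and time averages and identifies the exact parameter range. To our knowledge, no such theorem was available for $h\ne1/2$. The method is to read the equation backwards in time. A small value of $u(s)$ forces the reversed noise to stay above a level, and the solution driven by this conditioned noise forgets its initial value.

## 2. Generalized geometric Brownian motions with correlated noise

Let $B$ be a fractional Brownian motion with $B_0=0$ and $\mathbb E(B_s-B_t)^2=|s-t|^{2h}$. Put $\xi=\sqrt2\,dB/ds$, which is the normalization of [1] when $h=1/2$. We assume throughout that
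$$
u(0)>0,\qquad G_0>0,\qquad H_0<0,\qquad n<m\le1 .
$$
The case $H_0>0$, $n>m\ge1$ reduces to this one under $u\mapsto1/u$. Set
$$
\sigma=\sqrt2\,G_0,\qquad \theta=\frac1h-1,\qquad \Delta_h=n-m+(1-m)\theta ,
$$
so that $\Delta_{1/2}=\Delta$.

We interpret (1) by the ordinary chain rule. This is the Stratonovich rule for $h=1/2$ and the pathwise integral for $h>1/2$. Let $x(u)=u^{1-m}/(\sigma(1-m))$ for $m<1$, and $x(u)=\sigma^{-1}\log u$ for $m=1$. Then $X_s=x(u(s))$ solves
$$
X_s=x_0+L_s+B_s,\qquad L_s=\int_0^sf(X_t)\,dt,\qquad f(x(u))=\frac{|H_0|}{\sigma}u^{n-m}.\tag{2}
$$
The force $f$ is positive, decreasing and convex. With a constant $a>0$, there are two cases:

- **(P)** If $m<1$, then $f(x)=ax^{-\gamma}$ on $(0,\infty)$, where $\gamma=(m-n)/(1-m)$. We put $\beta=1/(1+\gamma)$.
- **(E)** If $m=1$, then $f(x)=ae^{-\kappa x}$ on $\mathbb R$, where $\kappa=\sigma(1-n)$. We put $\beta=h/2$.

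In both cases $f(x)\le Cx^{1-1/\beta}$ for $x>0$, and $\Delta_h<0$ is equivalent to $\beta<h$. The letters $c,C$ denote positive constants that may change from line to line.

We now reverse time, as in Loynes' construction of stationary queues. For fixed $s$, the process $W_r=B_{s-r}-B_s$ is again a fractional Brownian motion, which we extend to all $r\ge0$. The history $Z_r=X_{s-r}$ solves
$$
Z_r=Z_0+W_r-\ell_r,\qquad \ell_r=\int_0^rf(Z_t)\,dt,\qquad Z_s=x_0.\tag{3}
$$
We denote this function of $W$ by $Z^s$, so that $X_s=Z^s_0$. Let $\Lambda_R$ be the $\eta$-Hölder seminorm of $W$ on $[0,R]$, for a fixed $\eta<h$.

**Lemma 1.** *Let $\beta<\eta<h$.*

*(a) For every locally $\eta$-Hölder driver, (2) has a unique global solution. The map $W\mapsto Z^s$ is Lipschitz in the uniform norm, and $Z_0^s$ is convex in $W$.*

*(b) In case (P), $W_r>-Z_0^s$ for $r\le s$. There are $c,y_0>0$, independent of $s$, such that $Z_0^s\le y\le y_0$ implies $\Lambda_{\min(1,s)}\ge cy^{1-\eta/\beta}$.*

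*(c) There is a constant $C_0$ such that, if $s^\beta\ge x_0$ and $0\le\rho\le s$,*
$$
Z^s_\rho\le W_\rho+\max_{\rho\le r\le s}\big(C_0r^\beta-W_r\big).\tag{4}
$$

*(d) In case (E),*
$$
e^{\kappa(Z^s_r-W_r)}=e^{\kappa(x_0-W_s)}+a\kappa\int_r^se^{-\kappa W_t}dt.\tag{5}
$$

*Proof.* The function $X-B$ solves an ordinary differential equation with a locally Lipschitz right-hand side, so it exists locally and is unique. Formula (5) follows by differentiation and gives global existence in case (E).

In case (P), the first claim of (b) follows from $Z_r>0$ and $\ell_r\ge0$. For the second, take $2y_0<x_0$ and put $\tau=\min\{1,(y/\Lambda_{\min(1,s)})^{1/\eta}\}$. Then $Z_r\le2y$ for $r\le\min(\tau,s)$, so $\tau<s$. Hence $0<Z_\tau\le2y-\tau f(2y)$, which gives $\tau\le Cy^{1/\beta}$. This proves (b) for small $y_0$. Since $\eta>\beta$, the solution cannot approach zero in finite time (compare [15]). It cannot explode upwards, because $f$ is bounded on $[1,\infty)$.

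Suppose two drivers differ by at most $\varepsilon$. As $f$ decreases, the distance between the two functions $X-B$ cannot grow once it exceeds $\varepsilon$. This gives the Lipschitz property. As $f$ is convex, a convex combination of two solutions is a supersolution for the combined driver. This gives convexity.

For (c), let $r_*$ be the first $r\ge\rho$ with $Z_r\le r^\beta$. On $(\rho,r_*)$ we have $f(Z_r)\le Cr^{\beta-1}$. Therefore
$$
Z_\rho-W_\rho=Z_{r_*}-W_{r_*}+\ell_{r_*}-\ell_\rho\le C_0r_*^\beta-W_{r_*}.\qquad\square
$$

By (b), or by $X_s\ge x_0+B_s$ in case (E), the supremum of $1/u(s)$ over a bounded time interval has moments of all orders.

Before going further we dispose of the range $\Delta_h\ge0$, which occurs only in case (P). There we allow any nonnegative continuation through the origin, including reflection. The regularization used below, and transience for $\gamma=1$, $h<1/2$, appear in [16].

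**Proposition 2.** *Let $\Delta_h\ge0$. Let $X\ge0$ be continuous, with $X_s-X_t\ge\int_t^sf(X_r)\,dr+B_s-B_t$ for all $t\le s$. Then $s^{1-h}\mathbb P(X_s\le y)\to0$ for every $y$. If $\Delta_h>0$, the probability is at most $\exp(-cs^{2(\beta-h)})$ for large $s$.*

*Proof.* Put $B_s^*=\max_{t\le s}|B_t|$. For $t\le s$ we have $X_t\le X_s+2B^*_s$, and so $(X_s+2B_s^*)^{1+\gamma}\ge as$. If $\Delta_h>0$, then $\beta>h$, and the Gaussian tail of $B_s^*$ gives the claim.

Now let $\Delta_h=0$, that is, $\gamma=\theta$. Let $X^\varepsilon$ solve (2) from $0$ with force $f(\max(x,\varepsilon))$. By comparison, $X^\varepsilon$ increases to a process $X^0\le X$ as $\varepsilon\downarrow0$. Rescaling changes only $\varepsilon$, so $X_s^0$ has the law of $s^hX_1^0$.

Considering the last time at which $X^\varepsilon\le1$ shows that $X_1^\varepsilon-B_1\le1+a+3B_1^*$. Set $f=\infty$ on $(-\infty,0]$. Fatou's lemma gives $\int_0^1\mathbb Ef(X_s^0)\,ds<\infty$, and hence $\mathbb Ef(X^0_1)<\infty$. Thus $\mathbb P(X_1^0\le z)=o(z^\theta)$ as $z\downarrow0$. Take $z=ys^{-h}$. $\square$

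## 3. Infinite ergodicity and the fractional case

From now on $\Delta_h<0$. We use the following result of [14, Theorem 1.1]: for every $h$ there is $c_h\in(0,\infty)$ with $\mathbb P(\max_{t\le s}B_t\le1)\sim c_hs^{h-1}$. By symmetry and scaling,
$$
\pi_s(K):=\mathbb P\Big(\min_{[0,s]}W\ge-K\Big)\sim c_hK^\theta s^{h-1},\qquad \pi_s(K)\le CK^\theta s^{h-1}.\tag{6}
$$
The equivalence holds for fixed $K$ as $s\to\infty$, and the bound holds for all $K,s>0$.

We regard observables as functions of $u$ or of $x$, as convenient. A locally bounded Borel observable $\mathcal O$ is *admissible* if it is $O(u^{-p})$ at zero for some $p$, and $O(x(u)^{-q})$ at infinity for some $q>\theta$. The force $f$ is admissible. Write $M_s=\max_{t\le s}(-B_t)$.

**Theorem 3.** *Let $0<h<1$ and $\Delta_h<0$. There is a strictly positive function $\mathcal I$, independent of $u(0)$, with the following properties.*

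*(i) For all $u>0$ outside a countable set, and for all admissible $\mathcal O$,*
$$
s^{1-h}P(u,s)\to\mathcal I(u),\qquad s^{1-h}\,\mathbb E\,\mathcal O(u(s))\to\mathcal I(\mathcal O):=\int_0^\infty\mathcal O(u)\,\mathcal I(u)\,du .
$$

*(ii) The density $\mathcal I$ is not normalizable. It satisfies*
$$
\mathcal I(u)\sim\frac{c_h\theta\,x(u)^{1/h-2}}{\sigma u^m}\quad(u\to\infty),\qquad
\int_0^\infty u^{n-m}\,\mathcal I(u)\,du=\frac{\sigma h\,\mathbb EM_1}{|H_0|}.\tag{7}
$$

*(iii) It is the one-time marginal of a $\sigma$-finite measure on histories that is shift invariant, conservative and ergodic.*

*(iv) For every admissible $\mathcal O$,*
$$
s^{-h}\,\mathbb E\left|\int_0^s\mathcal O(u(t))\,dt-\frac{\mathcal I(\mathcal O)}{h\,\mathbb EM_1}\,M_s\right|\to0.\tag{8}
$$

Here $P(\cdot,s)$ is the right derivative of the distribution function, which we show to be absolutely continuous. The proof takes five steps.

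### Step 1. The conditioned noise

Fix $K>0$. For compact $J\subset[0,\infty)$, let $A_J=\{W\ge-K\text{ on }J\}$, and let $\mu_J$ be the law of $W$ given $A_J$. For a smooth function $F$ of finitely many values $W_{r_i}$, with bounded gradient, put
$$
N_\pm(F)=\sup_w\Big\|\sum_ir_i^{\pm\delta}\,\partial_iF(w)\,W_{r_i}\Big\|_{L^2(\mathbb P)} .
$$

The next lemma combines the Helffer–Sjöstrand formula [17] with exponential weights of Combes–Thomas type. Related weighted estimates and bounds on conditional means appear in [14, Section 2], and conditioned limit laws for $h<1/2$ appear in [13]. We need a version in which one observable is merely square integrable.

**Lemma 4.** *There are $\delta,C>0$, depending only on $h$, such that*
$$
|\operatorname{Cov}_{\mu_J}(F,G)|\le CR^{\mp\delta}N_\pm(F)\operatorname{Var}_{\mu_J}(G)^{1/2}\tag{9}
$$
*for all $G\in L^2(\mu_J)$ that depend only on $(W_r)_{r\ge R}$ (upper signs), or only on $(W_r)_{r\le R}$ (lower signs).*

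*Proof.* The process $Y_\tau=e^{-h\tau}W_{e^\tau}$ is stationary. Combine the harmonizable representation of $W$ with
$$
\int_0^\infty(e^{\pm iv}-1)v^{z-1}dv=\Gamma(z)e^{\pm i\pi z/2},\qquad -1<\operatorname{Re}z<0 .
$$
This shows that the spectral density of $Y$ is
$$
S(\lambda)=C\cosh(\pi\lambda)\,\Gamma(-h+i\lambda)\,\Gamma(-h-i\lambda).
$$
It is analytic and zero-free for $|\operatorname{Im}\lambda|<\min(h,1-h)$. On a narrower strip, Stirling's formula shows that $|S(\lambda)|\asymp(1+|\lambda|)^{-1-2h}$ and that $S'/S$ is bounded. Choose $\delta$ so that $|S(\lambda\pm i\delta)-S(\lambda)|\le S(\lambda)/3$ for real $\lambda$. We treat the upper signs, the lower ones being symmetric.

Take a finite grid $r_i=e^{\tau_i}$. Let $\Sigma$ be the covariance matrix of $(Y_{\tau_i})$, and let $D=\operatorname{diag}(r_i^\delta)$. A contour shift shows that $D\Sigma D^{-1}$ is obtained from $\Sigma$ by replacing $S(\lambda)$ with $S(\lambda+i\delta)$. Hence $\Sigma^{-1/2}D\Sigma D^{-1}\Sigma^{-1/2}$ is within $1/3$ of the identity in operator norm, and its inverse is within $1/2$. Thus
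$$
\langle v,D\Sigma^{-1}D^{-1}v\rangle\ge\tfrac12\langle v,\Sigma^{-1}v\rangle.\tag{10}
$$

The quantity $\langle v,\Sigma^{-1}v\rangle$ is the least squared Cameron–Martin norm of a function with values $v_i$ at $\tau_i$. That norm is equivalent to the Sobolev norm of order $h+\frac12<2$. Multiplication by a function $\chi$ on this Sobolev space has norm at most $C\|\chi\|_{C^2}$. Writing $(\chi v)_i=\chi(\tau_i)v_i$, we get
$$
\langle\chi v,\Sigma^{-1}\chi v\rangle\le C\|\chi\|_{C^2}^2\langle v,\Sigma^{-1}v\rangle.\tag{11}
$$

Consider the measure $\mu\propto\exp(-\frac12\langle y,\Sigma^{-1}y\rangle-\sum_iV_i(y_i))\,dy$. Here the $V_i$ are smooth and convex, with bounded derivatives. On vector fields with components in $H^1(\mu)$, define
$$
\mathcal E(U,U')=\int\Big[\sum_i\nabla U_i\cdot\nabla U_i'+\sum_iV_i''U_iU_i'+\langle U,\Sigma^{-1}U'\rangle\Big]d\mu,
$$
and write $\mathcal E(U)=\mathcal E(U,U)$. Let $U_F$ solve $\mathcal E(U_F,U')=\int\langle\nabla F,U'\rangle\,d\mu$ for all $U'$. For smooth $F,G$ with bounded gradients, the Helffer–Sjöstrand formula states that
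$$
\operatorname{Cov}_\mu(F,G)=\int\langle U_F,\nabla G\rangle\,d\mu .
$$
In particular $\mathcal E(U_G)=\operatorname{Var}_\mu G$.

Take $U'=D^2U_F$. By (10) and the Cauchy–Schwarz inequality,
$$
\tfrac12\mathcal E(DU_F)\le\mathcal E(U_F,D^2U_F)\le N_+(F)\,\mathcal E(DU_F)^{1/2}.
$$
Choose $\chi$ with $\chi(\tau)=e^{-\delta\tau}$ for $\tau\ge\log R$ and $\|\chi\|_{C^2}\le CR^{-\delta}$. The field $\chi DU_F$ agrees with $U_F$ in every coordinate on which $G$ depends. Using (11),
$$
|\operatorname{Cov}_\mu(F,G)|=|\mathcal E(\chi DU_F,U_G)|\le CR^{-\delta}N_+(F)\operatorname{Var}_\mu(G)^{1/2}.
$$

For $r_i\in J$, let $e^{-V_i}$ decrease to the indicator of $\{y_i\ge-Kr_i^{-h}\}$, and take $V_i=0$ otherwise. Then let the grid become dense in $J$. The conditioning events decrease to $A_J$, which has positive probability, so the inequality passes to $\mu_J$. Approximation in $L^2(\mu_J)$ gives general $G$. $\square$

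Write $\mu_s^K=\mu_{[0,s]}$.

**Lemma 5.** *Let $\eta<h$, $q\ge1$ and $0\le b<h$. With constants independent of $K,s,R$,*
$$
\int\Lambda_R^q\,d\mu^K_s\le CR^{q(h-\eta)},\tag{12}
$$
$$
\mu_s^K\big(W_r<r^b-K\text{ for some }r\in[R,s]\big)\le CR^{b-h}.\tag{13}
$$
*As $s\to\infty$, the laws $\mu_s^K$ converge weakly to a law $\mu^K$ that satisfies these bounds with $s=\infty$. The tail $\sigma$-field $\bigcap_R\sigma(W_r:r\ge R)$ is trivial under $\mu^K$.*

*Proof.* Let $J_k=[2^k,2^{k+1}]$ for $k\in\mathbb Z$. All covariances of $W$ are nonnegative. Slepian's inequality and scaling therefore give, for every $J$,
$$
\mu_J(W\ge2^{kh}\text{ on }J_k)\ge c_0:=\mathbb P\Big(\min_{[1,2]}W\ge1\Big)>0.\tag{14}
$$
Apply (9) with $G=\mathbf 1_{A_{J'}}$, where $J'\subset J_k$. By (14),
$$
|\mu_{J\cup J'}(F)-\mu_J(F)|\le C\min\{2^{-k\delta}N_+(F),\,2^{k\delta}N_-(F)\}.\tag{15}
$$

For $F=W_r-W_{r'}$ with $r/2\le r'<r$ or $r'=0$, we have $N_\pm(F)\le Cr^{\pm\delta}(r-r')^h$. Start from the unconditioned law and add the constraints on the sets $J_k\cap[0,s]$ one at a time. Summing (15) gives
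$$
|\mu_s^K(W_r-W_{r'})|\le C|r-r'|^h .
$$
The triangle inequality extends this bound to all $r,r'$.

Conditioning a Gaussian law on a convex set does not increase the centred absolute moments, of order at least one, of linear functionals [18, Theorem 5.1]. Hence $\mu_s^K(|W_r-W_{r'}|^q)\le C|r-r'|^{qh}$. Kolmogorov's criterion gives (12) and tightness. Summing (15) over large $k$ shows that $\mu_s^K(F)$ is Cauchy as $s\to\infty$. This proves weak convergence.

The function
$$
g(\varepsilon)=\mu^K_s\big(W\ge-K+\varepsilon2^{kh}\text{ on }J_k\cap[0,s]\big)
$$
is log-concave, with $g(0)=1$ and $g(1)\ge c_0$. Thus $1-g(\varepsilon)\le C\varepsilon$ for all $\varepsilon\ge0$. Take $\varepsilon=2^{(k+1)b-kh}$ and sum over $2^{k+1}\ge R$ to obtain (13). Both (12) and (13) pass to the limit by lower semicontinuity.

Finally, (9) passes to $\mu^K$ for bounded smooth cylinder functions $F,G$. It then extends to square-integrable $G$ by approximation. Letting $R\to\infty$ shows that a tail event is uncorrelated with every such $F$, so it is trivial. $\square$

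### Step 2. Uniform bounds

**Lemma 6.** *For all large $s$, all $y\ge1$ and all integers $K\ge y$,*
$$
\mathbb P\Big(X_s\le y,\ \min_{[0,s]}W<-K\Big)\le CK^\theta e^{-(K-y)}s^{h-1}.\tag{16}
$$
*Moreover, for every $p>0$ and all $v\le1$,*
$$
\mathbb P(X_s\le y)\le Cy^\theta s^{h-1},\qquad \mathbb P(u(s)\le v)\le C_pv^ps^{h-1}.\tag{17}
$$

*Proof.* The first bound in (17) follows from (6) and (16), with $K=\lceil y\rceil$.

In case (P) the event in (16) is empty. For small $y$, Lemma 1(b) gives
$$
\mathbb P(X_s\le y)\le\pi_s(1)\,\mu_s^1(\Lambda_1\ge cy^{1-\eta/\beta}).
$$
Now (12), with large $q$, gives the second bound in (17).

In case (E), let $E_j=\{-j\le\min_{[0,s]}W<1-j\}$ for integers $j\ge1$. Let $y$ be real, and put $d=j-y$ and $R=e^{pd}$. Suppose that $d$ is large, that $X_s\le y$, and that $W_r<1-j$ for some $r\le\min(R,s)$. Then $W<2-j$ on a subinterval of $[0,s]$ of length $\min(1,\Lambda_{R+1}^{-1/\eta})$. By (5), this forces $\Lambda_{R+1}\ge ce^{\eta\kappa d}$.

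Choose $\eta$ so close to $h$ that $p(h-\eta)\le\eta\kappa/2$. Then (12), and (13) with $b=0$, give
$$
\mu_s^j(E_j,\ X_s\le y)\le Ce^{-hpd}+Ce^{-q\eta\kappa d/2}.
$$
Since $p$ and $q$ are arbitrary, (6) yields, for every $p$,
$$
\mathbb P(E_j,\ X_s\le y)\le C_pj^\theta e^{-p(j-y)}s^{h-1}.
$$
When $d$ is bounded above, this bound follows directly from (6). Summing over $j>K$ proves (16). Summing over $j\ge1$ proves the second bound in (17). $\square$

### Step 3. The invariant measure

We first show that the conditioned solution forgets its starting point. Fix $K$, $\rho\ge1$ and $b\in(\beta,h)$. For $R\le s$, consider the event
$$
\mathcal G_{R,s}=\Big\{W_r\ge r^b-K\text{ on }[R,s],\quad W_R\le R,\quad\max_{[0,\rho+1]}W\le R^\beta\Big\}.
$$
By Lemma 5 its complement has $\mu_s^K$-probability at most $CR^{b-h}$, also for $s=\infty$. We claim that on this event, for large $R$ and finite $s$,
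$$
\max_{r\le\rho}|Z_r^s-Z_r^R|\le R\exp(-cR^{b-\beta}).\tag{18}
$$

In case (E), apply (5) to both solutions. The two right-hand sides are at least $a\kappa e^{-\kappa R^\beta}$ and differ by at most $Ce^{-\kappa R^b/2}$. This gives (18).

In case (P), the two solutions do not cross. Let $Z$ be the upper one, and let $d_r\ge0$ be their difference. Convexity of $f$ gives $d_r'\ge|f'(Z_r)|\,d_r$. By (4),
$$
Z_R\le W_R-R^b/2\le R.
$$
Consequently $d_R\le R$ and
$$
\ell_R-\ell_\rho=(Z_\rho-W_\rho)-(Z_R-W_R)\ge R^b/2-R^\beta .
$$
The times at which $Z_r>R^\beta$ contribute at most $aR^\beta$ to $\ell_R$. At all other times, $|f'(Z_r)|\ge\gamma R^{-\beta}f(Z_r)$. Hence $\int_\rho^R|f'(Z_r)|\,dr\ge cR^{b-\beta}$, and Gronwall's inequality proves (18).

The same argument applies if the two solutions have different initial values. By the Borel–Cantelli lemma along dyadic $R$, the paths $Z^s$ converge locally uniformly, $\mu^K$-almost surely, to a limit $Z^\infty$ that does not depend on $x_0$. In case (P) this limit is positive by Lemma 1(b). We record three further properties.

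- The variable $Z^\infty_r$ depends only on $(W_t)_{t\ge r}$.
- By (4) and (13), $\int_0^\infty f(Z_r^\infty)\,dr=\infty$.
- The law of $Z^s|_{[0,\rho]}$ under $\mu_s^K$ converges to that of $Z^\infty|_{[0,\rho]}$ under $\mu^K$. This follows from (18), Lemma 5 and the continuity of $W\mapsto Z^R$.

The measures $c_hK^\theta\mu^K$ increase with $K$, because they are the weak limits of $s^{1-h}\mathbb P(\,\cdot\,;\min_{[0,s]}W\ge-K)$. Let $\mathcal Q$ be the increasing limit of their images under $Z^\infty$. It is a measure on histories $z=(z_r)_{r\ge0}$.

Let $\Psi$ be a continuous function of $z|_{[0,\rho]}$, with $|\Psi(z)|\le\mathcal O(z_0)$ for some admissible $\mathcal O$. Then
$$
s^{1-h}\,\mathbb E\,\Psi(X_{s-\cdot})\longrightarrow\int\Psi\,d\mathcal Q.\tag{19}
$$
To see this, suppose first that $\Psi$ vanishes unless $z_0$ lies in a compact set. Split the expectation according to whether $\min_{[0,s]}W\ge-K$, and let $s\to\infty$. Then let $K\to\infty$, using (16). The bounds (17) remove the restriction on $z_0$ and show that $\mathcal Q$ is $\sigma$-finite.

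Next let $Tz=z_{r+\cdot}$ with $0<r\le1$. Take $\Psi\ge0$ as above and a continuous cutoff $0\le\chi\le1$ of compact support. Applying (19) twice,
$$
\int\Psi(Tz)\chi(z_0)\,d\mathcal Q=\lim_s s^{1-h}\,\mathbb E[\Psi(X_{s-r-\cdot})\chi(X_s)]\le\int\Psi\,d\mathcal Q .
$$
So $\mathcal Q\circ T^{-1}$ has a density $w\le1$ with respect to $\mathcal Q$.

The positive function $g(z)=\int_0^1f(z_t)\,dt$ is therefore integrable, while $\sum_kg\circ T^k=\infty$ almost everywhere. Telescoping gives
$$
\int(1-w)\sum_{k\ge0}g\circ T^k\,d\mathcal Q\le\int g\,d\mathcal Q<\infty .
$$
Hence $w=1$, and $\mathcal Q$ is invariant. The divergence of the sum also shows that it is conservative.

An invariant set pulls back, up to a null set, to a tail event of $W$. By Lemma 5 this event has $\mu^K$-measure zero or one. The value is the same for all $K$, since $K^\theta\mu^K$ increases. Thus $T$ is ergodic.

### Step 4. The invariant density

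Put $\Phi_s(y)=s^{1-h}\mathbb P(X_s\le y)$ and $\Phi(y)=\mathcal Q(z_0\le y)$. By (17) and (19), $\Phi_s\to\Phi$ at the continuity points of $\Phi$. Lemma 1(a) and the log-concavity of Gaussian measures show that $\Phi_s$ is log-concave. It is positive throughout the state space, since $W$ has full support. In particular $X_s$ has a density.

The limit $\Phi$ is also positive. Fix $A,\varepsilon>0$ and take $R$ large. Slepian's inequality and (13) give
$$
\mathbb P(W_r\ge Ar^\beta-\varepsilon\text{ on }[0,s])\ge\mathbb P(W_r\ge Ar^\beta-\varepsilon\text{ on }[0,R])\cdot\tfrac12\pi_s(1)\ge cs^{h-1}.
$$
In case (P), take $A=C_0$. Then this event implies $X_s\le\varepsilon$, by (4). In case (E), formula (5) shows that it implies $X_s\le y$ for any given $y$, once $A$ is large.

The concave functions $\log\Phi_s$ therefore converge everywhere to a finite concave limit. Their derivatives converge wherever the limit is differentiable, that is, outside a countable set. Define
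$$
\mathcal I(u)=\frac{\Phi'(x(u))}{\sigma u^m},
$$
using the right derivative. Scheffé's lemma on compact intervals, together with (17), proves (i). Step 3 then gives (iii).

For the tail, take $K=\lceil y+\sqrt y\,\rceil$ in (6) and (16). This gives $\Phi(y)\le(c_h+o(1))y^\theta$ as $y\to\infty$.

For the lower bound, take $K=y-\sqrt y$ and $R=(\sqrt y/C_0)^{1/\beta}$. Suppose that $W\ge-K$ on $[0,s]$ and $W_r\ge r^b-K$ on $[R,s]$. For large $y$, (4) then gives $X_s\le y$. By (13), $\Phi(y)\ge c_hK^\theta(1-CR^{b-h})$.

Thus $\Phi(y)\sim c_hy^\theta$. Concavity of $\log\Phi$ implies that $\Phi'>0$ everywhere and that $y\Phi'(y)/\Phi(y)\to\theta$. This is the tail formula in (7).

For the normalization, we show that
$$
\mathbb E|L_s-M_s|=o(s^h).\tag{20}
$$
In case (P), note that $\max_{r\le s}(-W_r)=B_s+M_s$. Lemma 1(b),(c) then give $|L_s-M_s|\le x_0+C_0s^\beta$ for large $s$.

In case (E),
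$$
e^{\kappa L_s}=1+a\kappa e^{-\kappa x_0}\int_0^se^{-\kappa B_t}dt .
$$
Rescale time to $[0,1]$. Laplace's principle and dominated convergence give (20). This is essentially Molchan's computation [12].

On the other hand, (i) gives $\mathbb EL_s\sim s^h\mathcal I(f)/h$. Comparing with (20), we obtain $\mathcal I(f)=h\,\mathbb EM_1$. This completes (ii).

### Step 5. Time averages

By (i), $s^{-h}\,\mathbb E\int_0^s|\mathcal O|\,dt\to\mathcal I(|\mathcal O|)/h$. We may therefore approximate $\mathcal O$ in $L^1(\mathcal I)$ by continuous functions of compact support. Subtract a multiple of $f$ and use (20). It remains to prove that
$$
\mathbb E\Big|\int_0^s(\varphi f)(X_t)\,dt\Big|=o(s^h)\tag{21}
$$
for bounded continuous $\varphi$ with $\mathcal I(\varphi f)=0$.

For a history $z$, put $\ell_r=\int_0^rf(z_t)\,dt$. Apply Hopf's ratio ergodic theorem [19, Theorem 2.2.5] to the unit shift. It gives, $\mathcal Q$-almost everywhere,
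$$
\frac1{\ell_R}\int_0^R(\varphi f)(z_r)\,dr\to0\tag{22}
$$
along the integers. The same theorem applied to $g\circ T$ and $g$ gives $\ell_{k+1}/\ell_k\to1$. Hence (22) holds along the reals.

To transfer this to the process started at $x_0$, we use $L$ as a clock. Define $\psi(L_t)=\varphi(X_t)$, with $\psi=0$ on the negative axis. Let $\bar\psi(l)=N^{-1}\int_{l-N}^l\psi$. By Fubini's theorem,
$$
\Big|\int_0^s(\varphi f)(X_t)\,dt\Big|=\Big|\int_0^{L_s}\psi\Big|\le N\|\varphi\|_\infty+\int_0^s|\bar\psi(L_t)|\,f(X_t)\,dt .
$$
For $t\ge R$, the last integrand is at most $\Psi_{N,R}(X_{t-\cdot})$, where
$$
\Psi_{N,R}(z)=f(z_0)\left[\frac1N\Big|\int_0^R(\varphi f)(z_r)\mathbf 1_{\{\ell_r\le N\}}\,dr\Big|+\|\varphi\|_\infty\Big(1-\frac{\ell_R}N\Big)_+\right].
$$
This functional is continuous, because $\ell$ is strictly increasing. It is bounded by $\|\varphi\|_\infty f(z_0)$. By (19),
$$
\limsup_{s\to\infty}s^{-h}\,\mathbb E\Big|\int_0^s(\varphi f)(X_t)\,dt\Big|\le\frac1h\int\Psi_{N,R}\,d\mathcal Q .
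$$
Let $R\to\infty$ and then $N\to\infty$. Since $\ell_\infty=\infty$, the right-hand side tends to zero by (22) and dominated convergence. This proves (21) and completes the proof of Theorem 3. $\square$

### Two consequences

First, if $\mathcal I(\mathcal O)\neq0$, the ratio of the time average to the ensemble average converges in law:
$$
\frac{s^{-1}\int_0^s\mathcal O(u(t))\,dt}{\mathbb E\,\mathcal O(u(s))}\Longrightarrow\frac{M_1}{h\,\mathbb EM_1}.
$$
By (6), $\mathbb P(M_1\le\varepsilon)\sim c_h\varepsilon^{1/h-1}$. Every nondegenerate Mittag-Leffler law has a distribution function that vanishes linearly at zero. The limit is therefore not Mittag-Leffler when $h\ne1/2$.

Second, let $h=1/2$. For a smooth $\varphi$ of compact support, Itô's formula shows that $\int_0^s\mathbb E(\frac12\varphi''+f\varphi')(X_t)\,dt$ is bounded in $s$. By (i), $\mathcal I(\frac12\varphi''+f\varphi')=0$. Hence $\frac12\Phi''-f\Phi'$ is constant. The constant is zero, since $\Phi'\to c_{1/2}=\sqrt{2/\pi}$ and $f\to0$ at infinity. We obtain
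$$
P(u,s)\sim\frac{1}{G_0\sqrt{\pi s}\,u^m}\exp\Big(-\frac{H_0}{G_0^2}\frac{u^\Delta}{\Delta}\Big).\tag{23}
$$
For $m<1$ this is the Stratonovich formula of [1]. For $m=1$ it is twice the expression given there. That expression takes its prefactor from the free log-normal law, but the drift reflects the half of the mass that would move towards $u=0$. Accordingly, the limit of $2G_0\sqrt{\pi s}\,\langle u^{n-1}\rangle$ is $2G_0^2/|H_0|$.

## 4. The square-root and Richardson processes

For $m<1$, the tail in (7) is proportional to $u^{(1-m)\theta-1}$. A power $u^{-k}$ is therefore admissible exactly when it is integrable against $\mathcal I$, namely for $k>(1-m)\theta$. In the variable $x$, the tail exponent $1/h-2$ agrees with the one seen numerically for a reflecting wall [10].

For the square-root process, $m=1/2$, the condition $\Delta_h<0$ reads $n<1-1/(2h)$, and $\mathcal I(u)$ has a tail proportional to $u^{1/(2h)-3/2}$. The choice $n=0$ is the Cox–Ingersoll–Ross process without mean reversion. It satisfies Theorem 3 for every $h>1/2$, and then
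$$
s^{1-h}\langle u^{-1/2}\rangle\to\frac{\sqrt2\,G_0\,h\,\mathbb EM_1}{|H_0|}.
$$

The Richardson exponents $n=1/3$, $m=2/3$ were excluded in [1] because $\Delta=0$. Here
$$
\Delta_h=\frac{1-2h}{3h},
$$
so white noise lies exactly on the boundary. For every $h>1/2$, Theorem 3 gives an invariant density with tail proportional to $u^{1/(3h)-4/3}$. For every $h<1/2$, Proposition 2 shows that the probability of a bounded interval is at most $\exp(-cs^{1-2h})$.

## 5. Conclusions

We have extended infinite ergodicity for generalized GBM from white noise to fractional noise of every Hurst index. For $H_0<0$ and $n<m\le1$, the results are as follows.

1) The rescaled PDF $s^{1-h}P(u,s)$ has a nonzero limit if and only if $\Delta_h<0$. The limit is the marginal of an infinite ergodic invariant measure, with the tail and normalization (7).

2) All admissible time integrals are asymptotically proportional to the same random variable, the running maximum of $-B$. This replaces the Darling–Kac law.

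3) For $h=1/2$ the invariant density is given by (23), which corrects a factor of two in the case $m=1$.

We have not treated white noise with $\alpha\neq1/2$, which belongs to classical diffusion theory. For $h\ne1/2$, we construct $\mathcal I$ from the conditioned noise but have no closed formula for it. On the line $\Delta_h=0$ we prove only that the decay is faster than $s^{h-1}$. The exact exponent there remains open for $h\ne1/2$.
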